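\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\title{Tight bounds on the order of the largest induced subgraph of bounded degree in planar and outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every planar graph of order $n \ge 2$ has an induced subgraph of maximum degree at most $k \ge 1$ with at least $n - \lfloor \frac{2n-4}{k+1} \rfloor$ vertices, and that the bound becomes $n - \lfloor \frac{n-2}{k} \rfloor$ for outerplanar graphs. We also show that these bounds are attained for every $n \ge k+2$, provided that $k \ge 5$ in the planar case and $k \ge 3$ in the outerplanar case. This answers a question of D'Elia and Frati, except for planar graphs with $k \in \{3,4\}$, where we narrow the gap.
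\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $|G|$ for the order of a graph $G$ and $||G||$ for its size.

Much work has been devoted to the order of the largest sparse induced subgraph of a planar graph. The best known example is the conjecture of Albertson and Berman~\cite{AB} that half of the vertices of a planar graph can always be chosen so as to induce a forest. It was recently refuted by Jung~\cite{Jung} and Makarov~\cite{Makarov}, and Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ} then showed that no fraction above $\frac{25}{52}$ can be guaranteed. The fraction $\frac{2}{5}$ follows from the acyclic colouring theorem of Borodin~\cite{Borodin}.

Exact answers are known in smaller classes. For outerplanar graphs, the optimal fraction is $\frac{2}{3}$ for induced forests (Hosono~\cite{Hosono}) and $\frac{4}{7}$ for induced linear forests (Pelsmajer~\cite{Pelsmajer}). Chappell and Pelsmajer~\cite{CP} determined it for induced forests of maximum degree at most $k \ge 2$ in graphs of given treewidth.

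One may also keep the bound on the degree and allow cycles. Let $\alpha_k(G)$ be the largest order of an induced subgraph of $G$ with maximum degree at most $k$. For a class ${\cal G}$, let $c_k({\cal G})$ be the infimum of $\alpha_k(G)/|G|$ over the non-empty graphs $G \in {\cal G}$. We denote the classes of planar and outerplanar graphs by ${\cal P}$ and ${\cal O}$. Improving a result of Caro and Hansberg~\cite{CH}, Kogan~\cite{Kogan} proved that a graph of order $n$ and average degree $d$ satisfies $\alpha_k(G) \ge \frac{(k+1)n}{d+k+1}$. In particular $c_k({\cal P}) \ge \frac{k+1}{k+7}$.

D'Elia and Frati~\cite{DF} asked for the minimum of $\alpha_k$ over the planar graphs of order $n$, and over the outerplanar graphs of order $n$, for each $k \ge 3$. For outerplanar graphs, they proved that $c_k({\cal O}) \le \frac{k-1}{k}$, and they matched this bound for $k = 3$ and for the subclass of outerpaths. Their lower bound on $c_k({\cal O})$ is $\frac{2k+1}{2k+5}$ for even $k \ge 4$ and $\frac{3k+1}{3k+7}$ for odd $k \ge 5$. For planar graphs, they proved that $c_3({\cal P}) \ge \frac{5}{13}$, that $c_4({\cal P}) \ge \frac{27}{59}$, and that
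$$\frac{k-2}{k+1} \le c_k({\cal P}) \le \min \left\{ \frac{2k-2}{2k+1}, \frac{k+2}{k+4} \right\},$$
where the lower bound is for $k \ge 5$ and the upper bound is for $k \ge 3$. To our knowledge, $c_k({\cal P})$ was not known for any $k \ge 3$, nor was $c_k({\cal O})$ for any $k \ge 4$.

Here we answer their question exactly, for every order $n$, in all cases but two. Our lower bounds are the following:

\begin{theo}\label{main}
Let $k \ge 1$ and let $G$ be a planar graph of order $n \ge 2$. Then
$$\alpha_k(G) \ge n - \left\lfloor \frac{2n-4}{k+1} \right\rfloor.$$
If $G$ is outerplanar, then
$$\alpha_k(G) \ge n - \left\lfloor \frac{n-2}{k} \right\rfloor.$$
\end{theo}

The proof, given in Section~\ref{sec:main}, is short. It combines Euler's formula with a theorem of Favaron~\cite{Favaron} on $k$-domination.

All our examples of tightness rely on the next claim. It is a counting version of an exchange argument that D'Elia and Frati~\cite{DF} used for outerpaths.

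\begin{claim}\label{hubs}
Let $(H,L)$ be a partition of the vertex set of a graph $G$. Suppose that every vertex of $H$ has at least $k+1$ neighbours in $L$, and that for every $x \in L$, the neighbours of $x$ in $H$ are pairwise adjacent. Then $\alpha_k(G) \le |G| - |H|$.
\end{claim}

\begin{proof}
Let $F$ be a set of vertices inducing a graph of maximum degree at most $k$. Put $K = F \cap H$ and $R = L \setminus F$. For $h \in K$, let $a(h)$ be the number of neighbours of $h$ in $K$. Then $h$ has at most $k - a(h)$ neighbours in $L \cap F$, and hence at least $a(h) + 1$ neighbours in $R$.

Let each $h \in K$ send a charge of $\frac{1}{a(h)+1}$ to each of its neighbours in $R$. Every vertex of $K$ sends at least $1$ in total. Consider $x \in R$ with $j \ge 1$ neighbours in $K$. These neighbours are pairwise adjacent, so each such neighbour $h$ satisfies $a(h) + 1 \ge j$. Thus $x$ receives at most $1$ in total. It follows that $|K| \le |R|$, and so $|F| = |K| + |L| - |R| \le |L|$.
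\end{proof}

Given an edge $uv$, \emph{putting an ear on $uv$} means adding a new vertex adjacent to $u$ and $v$ only. \emph{Stacking} a triangular face means adding in this face a new vertex adjacent to its three vertices. Both operations preserve planarity.

\begin{claim}\label{tightP}
For all $k \ge 5$ and $n \ge k+2$, there is a planar graph $G$ of order $n$ with $\alpha_k(G) \le n - \lfloor \frac{2n-4}{k+1} \rfloor$.
\end{claim}

\begin{proof}
Let $s = \lfloor \frac{2n-4}{k+1} \rfloor$. We have $s \ge 1$ and $n \ge \lceil \frac{(k+1)s}{2} \rceil + 2$. It is enough to build a planar graph of order at most $n$ with a partition $(H,L)$ as in Claim~\ref{hubs} and $|H| = s$, since we can then add isolated vertices to $L$.

\begin{itemize}
\item Suppose $s = 1$. We take the star $K_{1,k+1}$, whose order is $k+2 \le n$, and $H$ consists of its centre.

\item Suppose $s = 2$. We take an edge, whose ends form $H$, and put $k+1$ ears on it. The order is $k + 3 \le n$.

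\item Suppose $s \ge 3$. Let $T$ be the graph on $H = \{h_1, \dots, h_s\}$ in which $h_i$ and $h_j$ are adjacent when $1 \le |i-j| \le 3$. It is obtained from the triangle $h_1h_2h_3$ by adding, for $i = 4, \dots, s$, the vertex $h_i$ in a face bounded by $h_{i-3}h_{i-2}h_{i-1}$. Therefore $T$ is a plane graph with $2s-4$ faces, all triangular. The number of faces incident with $h_i$ equals its degree, namely
$$6 - \max\{4-i,0\} - \max\{3-s+i,0\}.$$
We add the vertices of $L$ in three steps.

First, we stack every face of $T$.

Second, we put two ears on $h_1h_2$ and one on $h_1h_3$. This gives $3$, $2$ and $1$ new neighbours to $h_1$, $h_2$ and $h_3$ respectively. Symmetrically, we put two further ears on $h_sh_{s-1}$ and one on $h_sh_{s-2}$. By the formula above, every vertex of $H$ now has exactly six neighbours in $L$.

Third, let $p = k - 5$. Going through the odd indices in increasing order and then through the even indices in decreasing order yields a Hamiltonian cycle of $T$. We put $\lfloor \frac{p}{2} \rfloor$ ears on each edge of this cycle. If $p$ is odd, we also put one ear on each of $\lceil \frac{s}{2} \rceil$ edges of the path $h_1h_2 \dots h_s$, chosen so as to cover $H$. This step adds $\lceil \frac{ps}{2} \rceil$ vertices, and gives at least $p$ new neighbours to each vertex of $H$.

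Every vertex of $H$ has at least $6 + p = k+1$ neighbours in $L$, and the neighbourhood of every vertex of $L$ is an edge or a triangle of $T$. The order of the graph is
$$s + (2s-4) + 6 + \left\lceil \frac{(k-5)s}{2} \right\rceil = \left\lceil \frac{(k+1)s}{2} \right\rceil + 2 \le n. \qedhere$$
\end{itemize}
\end{proof}

For outerplanar graphs, the examples of~\cite{DF} already meet Theorem~\ref{main} up to an additive constant. The following variant removes this constant.

\begin{claim}\label{tightO}
For all $k \ge 3$ and $n \ge k+2$, there is an outerplanar graph $G$ of order $n$ with $\alpha_k(G) \le n - \lfloor \frac{n-2}{k} \rfloor$.
\end{claim}

\begin{proof}
Let $s = \lfloor \frac{n-2}{k} \rfloor \ge 1$. Take a path on a set $H$ of $s$ vertices, and put two ears on each of its edges. Every vertex of $H$ has at most $4 \le k+1$ neighbours outside $H$. Attach leaves to it until it has exactly $k+1$ such neighbours.

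Each block of this graph is an edge or $K_4$ minus an edge, so the graph is outerplanar. There are $(k+1)s$ edges leaving $H$, and $2(s-1)$ ears, each incident with two of these edges. The order is thus $s + (k+1)s - 2(s-1) = ks + 2 \le n$. We add isolated vertices to reach order $n$, and apply Claim~\ref{hubs}.
\end{proof}

Every graph of order $n \le k+1$ satisfies $\alpha_k(G) = n$. For the other orders, Theorem~\ref{main} and Claims~\ref{tightP} and~\ref{tightO} give the exact answer:

\begin{cor}\label{exact}
Let $n \ge k+2$.
\begin{itemize}
\item For $k \ge 5$, the minimum of $\alpha_k(G)$ over the planar graphs of order $n$ is $n - \lfloor \frac{2n-4}{k+1} \rfloor$. In particular $c_k({\cal P}) = \frac{k-1}{k+1}$.
\item For $k \ge 3$, the minimum of $\alpha_k(G)$ over the outerplanar graphs of order $n$ is $n - \lfloor \frac{n-2}{k} \rfloor$. In particular $c_k({\cal O}) = \frac{k-1}{k}$.
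\end{itemize}
\end{cor}

We do not determine $c_3({\cal P})$ and $c_4({\cal P})$. Stacking every face of the octahedron gives a graph of order $14$ with $\alpha_3 \le 8$, by Claim~\ref{hubs}. This recovers the upper bound $\frac{4}{7}$ of~\cite{DF}. Stacking every face of the icosahedron gives a graph of order $32$ with $\alpha_4 \le 20$. Both graphs attain the bound of Theorem~\ref{main}, and we obtain
$$\frac{1}{2} \le c_3({\cal P}) \le \frac{4}{7} \qquad \mbox{and} \qquad \frac{3}{5} \le c_4({\cal P}) \le \frac{5}{8}.$$
The intervals given by the earlier results above were $[\frac{2}{5}, \frac{4}{7}]$ and $[\frac{27}{59}, \frac{2}{3}]$.

By Corollary~\ref{exact}, the proportion of vertices that must be deleted is about $\frac{2}{k}$ for planar graphs and $\frac{1}{k}$ for outerplanar graphs. In Section~\ref{sec:minor}, we identify the corresponding constant for other minor-closed classes.

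\begin{theo}\label{minor}
Let ${\cal G}$ be a minor-closed class that contains all stars but not all graphs. Let $r$ be the largest integer such that $K_{r,t} \in {\cal G}$ for all $t$. There is a constant $C$, depending only on ${\cal G}$, such that for all $k \ge C$,
$$1 - \frac{r}{k+1-C} \le c_k({\cal G}) \le 1 - \frac{r}{k+2r}.$$
In particular $c_k({\cal G}) = 1 - \frac{r}{k} + O(\frac{1}{k^2})$.
\end{theo}

For instance, $r = h-2$ for the class of graphs with no $K_h$ minor, where $h \ge 3$. Indeed $K_{h-2,t}$ has treewidth at most $h-2$, while $K_{h-1,h-1}$ has a $K_h$ minor.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $G = (V,E)$ be a graph. For $X \subset V$, we write $G[X]$ for the subgraph induced by $X$. For disjoint sets $X, Y \subset V$, we write $G[X,Y]$ for the bipartite graph with vertex set $X \cup Y$ formed by the edges of $G$ between $X$ and $Y$, and $e(X,Y)$ for its size.

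The first lemma is the theorem of Favaron~\cite{Favaron}. We recall its proof for completeness.

\begin{lemm}[Favaron]\label{fav}
For every graph $G = (V,E)$ and every integer $k \ge 0$, there is a partition $(D,S)$ of $V$ such that $G[D]$ has maximum degree at most $k$ and every vertex of $S$ has at least $k+1$ neighbours in $D$.
\end{lemm}

\begin{proof}
Choose $D \subset V$ maximizing $(k + \frac{1}{2})|D| - ||G[D]||$, and let $S = V \setminus D$. Consider a vertex $v$ with $d$ neighbours in $D$.
\begin{itemize}
\item Suppose $v \in D$. Removing $v$ from $D$ changes the maximized quantity by $d - (k + \frac{1}{2})$. Hence $d \le k$.
\item Suppose $v \in S$. Adding $v$ to $D$ changes it by $(k + \frac{1}{2}) - d$. Hence $d \ge k+1$. \qedhere
\end{itemize}
\end{proof}

Any partition given by Lemma~\ref{fav} satisfies
\begin{equation}\label{key}
\alpha_k(G) \ge |G| - |S| \qquad \mbox{and} \qquad (k+1)|S| \le e(S,D).
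\end{equation}
It remains to bound $e(S,D)$ from above.

\begin{lemm}\label{euler}
Let $(D,S)$ be a partition of the vertex set of a planar graph $G$ of order $n \ge 3$. Then $e(S,D) \le 2n-4$. If $G$ is outerplanar, then $e(S,D) \le n + |S| - 2$.
\end{lemm}

\begin{proof}
By Euler's formula, a bipartite planar graph of order $q \ge 3$ has at most $2q - 4$ edges. Applying this to $G[S,D]$ proves the first inequality.

Suppose now that $G$ is outerplanar. Draw $G[S,D]$ with all its vertices on the outer face, and add in this face a vertex $z$ adjacent to all the vertices of $D$. The resulting graph is planar, and it is bipartite with parts $D$ and $S \cup \{z\}$. It has $n+1$ vertices and $e(S,D) + |D|$ edges. Thus $e(S,D) + |D| \le 2n - 2$, and the second inequality follows from $|D| = n - |S|$.
\end{proof}

Now let $k \ge 1$, let $G$ be a planar graph of order $n \ge 2$, and let $(D,S)$ be given by Lemma~\ref{fav}. If $S$ is empty, then $\alpha_k(G) = n$ and both bounds hold. Otherwise $n \ge k + 2 \ge 3$, so Lemma~\ref{euler} applies. Together with~(\ref{key}), it gives
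$$(k+1)|S| \le 2n-4,$$
and hence $|S| \le \lfloor \frac{2n-4}{k+1} \rfloor$. If $G$ is outerplanar, it gives
$$(k+1)|S| \le n + |S| - 2,$$
and hence $|S| \le \lfloor \frac{n-2}{k} \rfloor$. As $\alpha_k(G) \ge n - |S|$, Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{minor}}\label{sec:minor}

Let ${\cal G}$ be as in the statement. Some complete graph $K_h$ is not in ${\cal G}$, so $K_{h,h}$ is not in ${\cal G}$ either. Thus $r$ is well defined, and there is an integer $t \ge 1$ such that $K_{r+1,t} \notin {\cal G}$. By a theorem of Mader~\cite{Mader}, there is a positive integer $a$ such that $||G|| \le a|G|$ for all $G \in {\cal G}$. In particular every graph of ${\cal G}$ is $2a$-degenerate. We set
$$b = a + (t-1)\binom{2a}{r} \qquad \mbox{and} \qquad C = a(b+1).$$

The next lemma replaces Euler's formula. Its proof is a contraction argument that is standard in defective colouring; see Ossona de Mendez, Oum and Wood~\cite{OOW}.

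\begin{lemm}\label{density}
Let $(D,S)$ be a partition of the vertex set of a graph $G \in {\cal G}$. Then $e(S,D) \le r|D| + C|S|$.
\end{lemm}

\begin{proof}
Let $D'$ be the set of vertices of $D$ with at least $r+1$ neighbours in $S$. We build a graph $J$ on $S$, initially with no edge. As long as some unused vertex $x \in D'$ has two neighbours in $S$ that are not adjacent in $J$, we join these two neighbours in $J$ and declare $x$ used.

The final graph $J$ is a minor of $G$, so it belongs to ${\cal G}$. Therefore at most $a|S|$ vertices are used. Moreover $J$ is $2a$-degenerate, so it has at most $\binom{2a}{r}|S|$ cliques of order $r+1$. The neighbours in $S$ of an unused vertex of $D'$ are pairwise adjacent in $J$, and so they contain such a clique. Since $K_{r+1,t}$ is not a subgraph of $G$, each of these cliques lies in the neighbourhood of at most $t-1$ vertices of $D'$. It follows that $|D'| \le b|S|$.

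As $G[S,D']$ belongs to ${\cal G}$, we get $e(S,D') \le a(|D'| + |S|) \le C|S|$. Finally, $e(S, D \setminus D') \le r|D|$ by the definition of $D'$.
\end{proof}

Let $k \ge C$, let $G \in {\cal G}$ have order $n$, and let $(D,S)$ be given by Lemma~\ref{fav}. By~(\ref{key}) and Lemma~\ref{density}, we have $(k+1)|S| \le rn + C|S|$. Thus $\alpha_k(G) \ge n - \frac{rn}{k+1-C}$, which is the lower bound.

For the upper bound, consider $K_{r,k+r}$, which belongs to ${\cal G}$ and has order $k + 2r$. After at most $r-1$ vertices are deleted, there remain a vertex in the part of size $r$ and at least $k+1$ vertices in the other part. Hence $\alpha_k(K_{r,k+r}) \le (k+2r) - r$, and Theorem~\ref{minor} is proved.

\end{document}
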